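# Steady shear-thinning flows with large boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence of weak solutions of the steady generalized Navier–Stokes equations with growth exponent $p<2$ and large Dirichlet data in bounded Lipschitz domains. In the plane, for $p>1+1/\sqrt2$, every datum in the natural trace space with zero flux through each boundary component is allowed, so inflow and outflow may be arbitrarily large. In dimensions $d=2,3$, tangential data of arbitrary size are allowed in the whole range $p>2d/(d+2)$. Both results persist under small general perturbations of the boundary value and of the divergence. The proofs use solenoidal extensions that depend on the unknown velocity.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with outer normal $\nu$, and let $\frac{2d}{d+2}<p<2$. We study

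$$-\operatorname{div}S(Dv)+(v\cdot\nabla)v+\nabla\pi=f,\qquad \operatorname{div}v=k,\qquad v|_{\partial\Omega}=v_*, \tag{1}$$

where $Dv$ is the symmetric gradient. The map $S:\mathbb R^{d\times d}_{\rm sym}\to\mathbb R^{d\times d}_{\rm sym}$ is continuous and strictly monotone, and for some $c_0,c_1>0$,

$$S(\xi):\xi\ge c_0|\xi|^p-c_1,\qquad |S(\xi)|\le c_1(1+|\xi|^{p-1}). \tag{2}$$

This includes all stress tensors with $p$-$\delta$-structure in the sense of [JR1]. Put

$$p^*=\frac{dp}{d-p},\quad p_c=\frac{3d}{d+2},\quad s=\max\Big\{p,\Big(\frac{p^*}2\Big)'\Big\},\quad \sigma=\max\Big\{p,\frac{d(3-p)}2\Big\},\quad q=\frac{d\sigma}{d-\sigma}.$$

If $p\ge p_c$, then $\sigma=s=p$ and $q=p^*$. If $p<p_c$, then $p<\sigma<s$, because

$$\frac d\sigma-\frac ds=\frac{(2-p)(3d-(d+2)p)}{p(3-p)}>0.$$

As in [JR1], a *weak solution* is a pair $(v,\pi)\in W^{1,p}\times L^{s'}$ with $\operatorname{div}v=k$, with trace $v_*$, and such that

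$$\int_\Omega \big(S(Dv)-v\otimes v\big):D\varphi-k\,v\cdot\varphi-\pi\operatorname{div}\varphi\;dx=\langle f,\varphi\rangle\quad\text{for all }\varphi\in W^{1,s}_0. \tag{3}$$

### Previous results

For $p>2$ the problem is coercive and large data are allowed [MR]. For the Navier–Stokes equations with $k=0$, Leray [Le] and Hopf [H] proved existence for all data with zero flux through each boundary component. In the plane, zero total flux suffices. This is due to Amick [A] under a symmetry assumption and to Korobkov, Pileckas and Russo [KPR] in general; see [Z] for Lipschitz domains.

For $p<2$, homogeneous data are treated in [FMS, DMS]. With inhomogeneous data, the convective term in the energy estimate is quadratic, whereas the dissipation has order $p$. The best results I know of are the following; see also the survey in [JR2, §1].

* **Small data.** Blavier and Mikelić [BM] treat $p>p_c$ and $k=0$. The main theorem of Jeßberger and Růžička [JR1] covers all $p>\frac{2d}{d+2}$, for $(k,v_*)$ small in $L^s(\Omega)\times W^{1-1/s,s}(\partial\Omega)$. (An earlier argument of Sin is questioned in [JR1, §3.3].)
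* **Large tangential data.** These are allowed for $p>2-\frac1d$ by Lanzendörfer [La]; see also [KMS] for $d=2$. In the same range, Elshehabey and Silvestre add a small normal component in $C^3$ domains (see [JR2, §1]).
* **A combined condition.** For $p>\frac{2d}{d+1}$, [JR2] gives one smallness condition that unifies these cases.

These results do not allow arbitrary normal velocities. It is also noted in [JR2] that it is unclear how to treat arbitrary tangential data when $p\le\frac{2d}{d+1}$.

### New results

**Theorem 1.** *Let $f\in W^{-1,p'}(\Omega)$, and let $a\in W^{1-1/p,p}(\partial\Omega)$ satisfy one of the following conditions.*

* **(A)** *$d=2$, $\;p>1+\frac1{\sqrt2}$, and $\int_\Gamma a\cdot\nu=0$ for each connected component $\Gamma$ of $\partial\Omega$.*
* **(B)** *$d\in\{2,3\}$, $\;p>\frac{2d}{d+2}$, $\;a\cdot\nu=0$, and $a$ is the trace of a solenoidal field in $W^{1,p}(\Omega)\cap L^q(\Omega)$.*

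*Then (1) has a weak solution with $k=0$ and $v_*=a$. No smallness of $a$ or $f$ is required.*

*More generally, there is $\eta=\eta(\Omega,p,S,a,f)>0$ such that (1) has a weak solution with $v_*=a+b$ whenever*

$$\int_\Omega k=\int_{\partial\Omega}b\cdot\nu,\qquad \|k\|_{L^s(\Omega)}+\|b\|_{W^{1-1/s,s}(\partial\Omega)}\le\eta .$$

The extension required in (B) exists for every tangential $a\in W^{1-1/\sigma,\sigma}(\partial\Omega)$, since $W^{1,\sigma}\subset L^q$. In particular it always exists if $p\ge p_c$.

The case $a=0$ is the main theorem of [JR1], up to the value of the smallness threshold, which I do not track. The new content is as follows.

1. Case (A) extends the planar Leray–Hopf theorem to $1+1/\sqrt2<p<2$. In a simply connected domain its hypotheses on $a$ are also necessary for solvability with $k=0$ and $v_*=a$. To my knowledge, it is the first existence theorem for (1) with $p<2$ and arbitrary inflow and outflow.
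2. Case (B) lowers the threshold for large tangential data from $3/2$ to $1$ if $d=2$, and from $5/3$ to $6/5$ if $d=3$. This is the full range of the homogeneous theory [FMS, DMS]. For example, it covers the planar lid-driven cavity for every lid speed and every $p\in(1,2)$: there $\sigma<2$, so jumps in $a$ are allowed.
3. For $p<p_c$, tangential data need only the exponent $\sigma$, which is strictly smaller than the exponent $s$ of [JR1].

Under symmetry, the individual fluxes may be large too. Let $\mathcal R=\operatorname{diag}(1,-1)$ and $w^\sharp(x)=\mathcal Rw(\mathcal Rx)$.

**Theorem 2.** *Let $d=2$ and $1+\frac1{\sqrt2}<p<2$. Assume that $\mathcal R\Omega=\Omega$, that every bounded component of $\mathbb R^2\setminus\overline\Omega$ meets the axis $\{x_2=0\}$, and that $S(\mathcal R\xi\mathcal R)=\mathcal RS(\xi)\mathcal R$. Let $a\in W^{1-1/p,p}(\partial\Omega)$ and $f\in W^{-1,p'}(\Omega)$ be invariant under $\sharp$, with $\int_{\partial\Omega}a\cdot\nu=0$. Then (1) has a weak solution with $k=0$ and $v_*=a$.*

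I do not treat large normal data for $d=3$ or for $p\le1+1/\sqrt2$, nor large $k$, nor large individual fluxes without symmetry. I do not claim that $1+1/\sqrt2$ is optimal.

**Method.** Write $v=u+g$, where $g$ is a fixed extension of $a$. The usual test function is $u=v-g$. We test instead with $v-G$, where $G$ is a second extension chosen after $u$ is given. The obstruction in [JR1, §3.3] concerns testing with $u$ and therefore does not apply.

As in Hopf's construction, $G$ comes from cutting off a potential of $g$. In case (A) the cut-off is constant along the streamlines of $u$. This is motivated by the role of Bernoulli's law in [A, KPR]. In case (B) we discard the Whitney pieces of $g$ on which $u$ is comparatively large.

## 2. Preliminaries

Let $V_t$ be the space of solenoidal fields in $W_0^{1,t}(\Omega)$, and let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. We use the following standard facts for $1<t<\infty$.

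* Korn's inequality and Hardy's inequality $\|w/\delta\|_t\le C\|\nabla w\|_t$ hold on $W^{1,t}_0$. Conversely, $w\in W^{1,t}$ and $w/\delta\in L^t$ imply $w\in W_0^{1,t}$.
* The Bogovskiĭ operator $\mathcal B$ is a right inverse of the divergence, bounded from the mean-free functions in $L^t$ to $W_0^{1,t}$ for all $t$. Hence compatible data $(k,b)\in L^t\times W^{1-1/t,t}$ have a lifting $h\in W^{1,t}$ with divergence $k$, trace $b$ and $\|h\|_{1,t}\le C(\|k\|+\|b\|)$.
* Smooth compactly supported solenoidal fields are dense in $V_t$. A functional on $W_0^{1,t}$ that vanishes on $V_t$ is the gradient of an $L^{t'}$ function.

For the last two items see [G, Ch. III]. We also use three published theorems.

**(VI)** [Li, Ch. 2, Thm. 8.1] Let $\mathcal K$ be a nonempty closed bounded convex subset of a separable reflexive Banach space $V$. Let $P:\mathcal K\to V^*$ be bounded, continuous and pseudomonotone. Then some $u\in\mathcal K$ satisfies $\langle P(u),y-u\rangle\ge0$ for all $y\in\mathcal K$. This applies to the sum of a bounded continuous monotone map and a sequentially weak-to-strong continuous map.

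**(LT)** [DMS, Thm. 2.5] Let $w_n\rightharpoonup0$ in $W_0^{1,p}$. There are $w_{n,j}\in W_0^{1,\infty}$ such that $w_{n,j}\rightharpoonup0$ in $W_0^{1,r}$ as $n\to\infty$, for each $j$ and each $r<\infty$. Moreover, with $E_{n,j}=\{w_{n,j}\ne w_n\}$,

$$\limsup_{n\to\infty}\Big(\|\nabla w_{n,j}\|_{L^p(E_{n,j})}+|E_{n,j}|^{1/p}\Big)\le C2^{-j/p}.$$

**(CM)** [CM, Thm. 1.1, for $(d-1)$-forms in $F^0_{q,2}=L^q$] A solenoidal field in $L^q(\mathbb R^d)$ supported in $\overline\Omega$ can be written as $\operatorname{curl}A_0+g_\infty$. Here $A_0\in W_0^{1,q}(\Omega)$, and $g_\infty\in C^\infty(\mathbb R^d)$ is supported in $\overline\Omega$. For $d=2$, $A_0$ is scalar and $\operatorname{curl}=\nabla^\perp=(-\partial_2,\partial_1)$.

Put $m=2p'$ and $X=V_p\cap L^m$. The definitions of the exponents give

$$q\ge m,\qquad \frac dq\le\frac{p-1}{3-p},\qquad \frac1s+\frac2{p^*}\le1,\qquad \frac1s+\frac1m+\frac1{p^*}\le1. \tag{4}$$

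In particular $W^{1,s}\subset W^{1,\sigma}\subset L^m$. Also, $m<p^*$ exactly when $p>p_c$.

Define

$$T(y,v,w)=\int_\Omega v\cdot(y\cdot\nabla)w\,dx,\qquad\text{so that}\qquad |T(y,v,w)|\le\|y\|_m\|v\|_m\|\nabla w\|_p .$$

Let $w\in X$, $h\in W^{1,s}$ and $y\in W^{1,p}\cap L^m$ with $\operatorname{div}y\in L^s$. Then

$$T(y,w,w)=-\frac12\int_\Omega|w|^2\operatorname{div}y, \tag{5}$$

$$T(y,h,w)=-\int_\Omega w\cdot(y\cdot\nabla)h\qquad\text{if }\operatorname{div}y=0. \tag{6}$$

Indeed, by density $\int y\cdot\nabla\zeta=-\int\zeta\operatorname{div}y$ for all $\zeta\in W_0^{1,p}$. For (5), take $\zeta=\frac12\sum_i\min\{|w_i|,n\}^2$ and let $n\to\infty$ by dominated convergence. For (6), take $\zeta=h\cdot w$ with $h\in C^\infty(\overline\Omega)$, and then use density in $W^{1,s}$ and (4).

## 3. An existence criterion

Throughout, $J=\|\nabla u\|_p$.

**Definition.** A solenoidal field $g\in W^{1,p}\cap L^m$ is *admissible* if the following holds. For every $\varepsilon>0$ there is $C_\varepsilon$ such that for every $u\in X$ there is $z\in X$ with

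$$\|\nabla z\|_p\le\varepsilon J+C_\varepsilon,\qquad |T(u+g,u+g,u+z)|\le\varepsilon J^p+C_\varepsilon. \tag{7}$$

If $p\le p_c$, we also require $|z|\le M$ a.e., for a function $M\in L^m$, $M\ge1$, that does not depend on $u$.

No continuity of $u\mapsto z$ is required. The second extension mentioned in the introduction is $G=g-z$.

**Proposition 3.** *Let $g$ be admissible and $f\in W^{-1,p'}$. There is $\eta_0>0$ such that for every $h\in W^{1,s}$ with $\|h\|_{1,s}\le\eta_0$, there are $v\in g+h+V_p$ and $\pi\in L^{s'}$ satisfying (3) with $k=\operatorname{div}h$.*

*Proof.* Assume $\|h\|_{1,s}\le1$. For $u\in X$ put $v=u+g+h$, and define $P(u)\in V_p^*$ by

$$\langle P(u),\varphi\rangle=\int S(Dv):D\varphi-T(v,v,\varphi)-\int k\,v\cdot\varphi-\langle f,\varphi\rangle .$$

**Step 1: testing with $w=u+z$.** We have $Dw=Dv+D(z-g-h)$. By (2) and the inequalities of Korn and Young,

$$\int S(Dv):Dw-\langle f,w\rangle\ge2cJ^p-C(1+\|\nabla z\|_p^p),$$

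with $c,C>0$ independent of $u$, $z$ and $h$. Fix $\varepsilon\le\frac12$ so small that (7) gives

$$\int S(Dv):Dw-\langle f,w\rangle-T(u+g,u+g,w)\ge cJ^p-C_0 \tag{8}$$

for some $C_0>0$. Then fix $R\ge2C_\varepsilon$ with $cR^p-C_0\ge2$.

Let $J\le R$, so that $\|\nabla z\|_p\le R$. Put $G=g-z$. The norms $\|\nabla w\|_p$, $\|v\|_{p^*}$ and $\|G\|_m$ are bounded independently of $u$ and $h$. For $\|G\|_m$, this follows from Sobolev's inequality if $p>p_c$, and from $|z|\le M$ otherwise. Since $u+g=w+G$,

$$\begin{aligned}T(v,v,w)-T(u+g,u+g,w)={}&T(h,w,w)+T(w,h,w)\\&+T(h,G,w)+T(G,h,w)+T(h,h,w).\end{aligned}$$

By (4)–(6), the first two terms on the right are bounded by $C\|\nabla h\|_s\|w\|_{p^*}^2$. The other three are bounded by $(2\|G\|_m+\|h\|_m)\|h\|_m\|\nabla w\|_p$. Also $|\int kv\cdot w|\le C\|k\|_s\|v\|_{p^*}\|w\|_{p^*}$.

Thus $\langle P(u),w\rangle$ differs from the left side of (8) by at most $C_1\|h\|_{1,s}$, where $C_1$ is independent of $u$ and $h$. For $\|h\|_{1,s}\le\eta_0:=\min\{1,1/C_1\}$ we obtain

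$$\langle P(u),u+z\rangle\ge-C_0-1\ \text{ if }J\le R,\qquad \langle P(u),u+z\rangle\ge1\ \text{ if }J=R. \tag{9}$$

**Step 2: a variational inequality.** We use (9) as a coercivity condition with a moving comparison point, in the spirit of Karamardian [K].

If $p>p_c$, let $\mathcal C=V_p$. If $p\le p_c$, fix $n\ge2$ and let $\mathcal C=\{u\in V_p:|u|\le nM\text{ a.e.}\}$. In both cases

$$\mathcal K=\{u\in\mathcal C:\|\nabla u\|_p\le R\}$$

is a closed bounded convex subset of $V_p$, contained in $X$.

Weakly convergent sequences in $\mathcal K$ converge strongly in $L^m$. This follows from Rellich's theorem, together with dominated convergence if $p\le p_c$. By (4), the two convective terms of $P$ are therefore weak-to-strong continuous from $\mathcal K$ to $V_p^*$. So (VI) gives $u\in\mathcal K$ with

$$\langle P(u),y-u\rangle\ge0\qquad\text{for all }y\in\mathcal K. \tag{10}$$

Let $z$ be the field associated with $u$. Then $-z\in\mathcal K$, so $\langle P(u),u+z\rangle\le0$. By (9), $J<R$. Hence (10) holds for every $y\in\mathcal C$, because $u+t(y-u)\in\mathcal K$ for small $t>0$.

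If $p>p_c$, this says $P(u)=0$. Recovering the pressure completes the proof in this case.

If $p\le p_c$, call the solution $u_n$. For $\varphi\in V_p$ with $|\varphi|\le1$, the fields $y=-z\pm(n-1)\varphi$ lie in $\mathcal C$. So (9) and (10) give

$$|\langle P(u_n),\varphi\rangle|\le\frac{C_0+1}{n-1}\|\varphi\|_\infty\qquad\text{for all }\varphi\in V_p\cap L^\infty. \tag{11}$$

**Step 3: the limit for $p\le p_c$.** This step follows [FMS, DMS]. Along a subsequence, $u_n\rightharpoonup u$ in $V_p$. Put $v_n=u_n+g+h$ and $v=u+g+h$, and fix $r>\max\{d,s\}$.

By Rellich's theorem, $v_n\otimes v_n\to v\otimes v$ in $L^{r'}$ and $kv_n\to kv$ in $L^1$. Since $V_r\subset L^\infty$, (11) shows that the functionals $\varphi\mapsto\int S(Dv_n):D\varphi$ converge in the norm of $V_r^*$.

Apply (LT) to $w_n=u_n-u$. Set

$$\varphi_{n,j}=w_{n,j}-\mathcal B\operatorname{div}w_{n,j},\qquad \Sigma_n=S(Dv_n)-S(Dv).$$

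For fixed $j$ we have $\varphi_{n,j}\rightharpoonup0$ in $V_r$, and hence $\int\Sigma_n:D\varphi_{n,j}\to0$. Almost everywhere outside $E_{n,j}$ we have $\nabla w_{n,j}=\nabla w_n$, and so $\operatorname{div}w_{n,j}=0$ there. Therefore

$$\limsup_n\|\nabla\mathcal B\operatorname{div}w_{n,j}\|_p\le C2^{-j/p}.$$

The sequence $\Sigma_n$ is bounded in $L^{p'}$. It follows that $H_n=\Sigma_n:Dw_n\ge0$ is bounded in $L^1$ and satisfies

$$\limsup_n\int_{\Omega\setminus E_{n,j}}H_n\le C2^{-j/p}.$$

The Cauchy–Schwarz inequality on $E_{n,j}$ and on its complement gives $\limsup_n\int H_n^{1/2}\le C2^{-j/(2p)}$ for every $j$. Thus $H_n\to0$ a.e. along a subsequence.

Continuity and strict monotonicity of $S$ imply $Dv_n\to Dv$ a.e. Hence $S(Dv_n)\rightharpoonup S(Dv)$ in $L^{p'}$. Passing to the limit in (11) gives (3) for $\varphi\in V_r$, and by density for $\varphi\in V_s$. We then recover $\pi\in L^{s'}$. ∎

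To prove Theorem 1, we apply Proposition 3 with $h$ a lifting of $(k,b)$. It remains to show that $a$ has an admissible extension in each of the cases (A) and (B).

## 4. Arbitrary inflow and outflow in the plane

In this section $d=2$ and $1+1/\sqrt2<p<2$. Thus $p>p_c$, $s=p$ and $X=V_p$. We write $y^\perp=(-y_2,y_1)$.

Let $u\in V_p$. Its extension by zero equals $\nabla^\perp\phi$, where $\phi\in W^{2,p}(\mathbb R^2)$ is continuous and compactly supported. On the closures of the components of $\mathbb R^2\setminus\overline\Omega$, the function $\phi$ takes constant values $t_0,\dots,t_L$. The number $L$ depends only on $\Omega$.

The first lemma gains a factor $|I|$ when we integrate over the streamlines whose levels lie in a set $I$.

**Lemma 4.** *Let $g\in W^{1,p}(\Omega)$, let $I\subset\mathbb R$ be a finite union of bounded intervals, and let $E=\{x\in\Omega:\phi(x)\in I\}$. Then*

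$$\int_E|u|^{2p}\le C|I|\,J^{2p-1},\qquad \int_E|u|^{p'}|g|^{p'}\le C|I|\,J^{p'-1}\|g\|_{1,p}^{p'},$$

*with $C=C(\Omega,p)$.*

*Proof.* Let $(\alpha,\beta)$ be $(2p,0)$ or $(p',p')$, and put $\tau=(\alpha+\beta-2)p'$. In the first case $\tau=2p\le p^*$. In the second case

$$\tau=\frac{2p}{(p-1)^2}\le\frac{2p}{2-p}=p^*,$$

because $p>(1+\sqrt5)/2$.

Since $\nabla\phi=-u^\perp$, the field $F=|u|^{\alpha-2}|g|^\beta\nabla\phi$ is a $C^1$ function of $(u,g)$ that vanishes when $u=0$. It satisfies

$$|\nabla F|\le C\big(|u|^{\alpha-2}|g|^\beta|\nabla u|+\beta|u|^{\alpha-1}|g|^{\beta-1}|\nabla g|\big),$$

where the last term is absent if $\beta=0$. Hölder's inequality and $W^{1,p}\subset L^\tau$ give

$$\|\nabla F\|_1\le CJ^{\alpha-1}\|g\|_{1,p}^\beta .$$

Approximating $u$ by fields in $C_c^\infty(\Omega)$ and $g$ by smooth fields shows that $F\in W_0^{1,1}(\Omega)\subset L^2(\Omega)$.

Let $\Theta(t)=|I\cap(-\infty,t)|$. Then $0\le\Theta\le|I|$ and $\nabla\Theta(\phi)=1_E\nabla\phi\in L^2$. Therefore

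$$\int_E|u|^\alpha|g|^\beta=\int_\Omega F\cdot\nabla\Theta(\phi)=-\int_\Omega\Theta(\phi)\operatorname{div}F\le|I|\,\|\operatorname{div}F\|_1. \qquad ∎$$

Now assume (A). By the flux conditions, $a$ extends to a solenoidal $W^{1,p}$ field in $\Omega$, in each hole, and, with bounded support, in the exterior. The resulting field on $\mathbb R^2$ has a stream function. So $a$ is the trace of

$$g=\nabla^\perp\psi,\qquad \psi\in W^{2,p}(\Omega)\subset L^\infty(\Omega).$$

**Lemma 5.** *For every $u\in V_p$ and every $\lambda\ge1$ there is $z\in V_p$ such that*

$$\|\nabla z\|_p\le C\big(1+(J/\lambda)^{2-1/p}\big), \tag{12}$$

$$|T(u+g,u+g,u+z)|\le C(1+J)\,J^{1/p}\lambda^{1/p'}. \tag{13}$$

*The constant depends only on $\Omega$, $p$, $\|g\|_{1,p}$ and $\|\psi\|_\infty$.*

*Proof.* Fix an even $\kappa\in C_c^\infty(-2,2)$ with $0\le\kappa\le1$ and $\kappa=1$ on $[-1,1]$. Put

$$\chi(t)=1-\prod_{i=0}^L\Big(1-\kappa\Big(\frac{t-t_i}\lambda\Big)\Big),\qquad I=\bigcup_{i=0}^L(t_i-2\lambda,t_i+2\lambda).$$

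Then $\chi=1$ near each $t_i$, $\operatorname{supp}\chi\subset I$, $|I|\le C\lambda$, and $|\chi^{(j)}|\le C\lambda^{-j}$ for $j=0,1,2$. Let $E=\{x\in\Omega:\phi(x)\in I\}$ and define

$$z=\nabla^\perp\big(\psi\,(1-\chi(\phi))\big).$$

The function $\psi(1-\chi(\phi))$ has compact support in $\Omega$, because $\phi$ is continuous. It lies in $W^{2,p}$, because $u,g\in L^{2p}$. Hence $z\in V_p$, and

$$G:=g-z=\chi(\phi)\,g+\psi\,\chi'(\phi)\,u. \tag{14}$$

Differentiating (14) and using $2|g||u|/\lambda\le|g|^2+|u|^2/\lambda^2$, we get

$$|\nabla G|\le C\big(|\nabla g|+|g|^2+\lambda^{-1}|\nabla u|+\lambda^{-2}1_E|u|^2\big).$$

By Lemma 4, the $L^p$ norm of the last term is at most

$$C\lambda^{-2}(\lambda J^{2p-1})^{1/p}=C(J/\lambda)^{2-1/p}.$$

Since $J/\lambda\le1+(J/\lambda)^{2-1/p}$, this proves (12).

Next put $v=u+g$, $\;w=u+z=v-G$ and $\omega=\partial_1v_2-\partial_2v_1$. We have

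$$(v\cdot\nabla)v=\omega v^\perp+\tfrac12\nabla|v|^2 .$$

Both terms on the right lie in $L^{m'}$, and $V_p\subset L^m$. By density, the gradient term integrates to zero against $w\in V_p$. Using (6) and $v^\perp\cdot v=0$, we obtain

$$T(v,v,w)=-\int\omega\,v^\perp\cdot w=\int\omega\,v^\perp\cdot G .$$

When (14) is inserted, the terms containing $u^\perp\cdot u$ and $g^\perp\cdot g$ vanish. What remains is

$$v^\perp\cdot G=\big(\chi(\phi)-\psi\chi'(\phi)\big)\,u^\perp\cdot g .$$

The factor in parentheses is bounded, since $\lambda\ge1$, and it vanishes outside $E$. So Lemma 4 gives

$$|T(v,v,w)|\le C\|\omega\|_p\Big(\int_E|u|^{p'}|g|^{p'}\Big)^{1/p'}\le C(1+J)\big(\lambda J^{p'-1}\big)^{1/p'}.$$

This is (13). ∎

**Proof of Theorem 1 in case (A).** We have

$$(2p-1)(p^2-p-1)-(p-1)^2=p\,(2p^2-4p+1),$$

which is positive for $p>1+1/\sqrt2$. So we can choose $\gamma$ with

$$\frac{p-1}{2p-1}<\gamma<\frac{p^2-p-1}{p-1}.$$

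Note that $0<\gamma<1$. Apply Lemma 5 with $\lambda=(1+J)^\gamma$. This gives

$$\|\nabla z\|_p\le C(1+J)^{(1-\gamma)(2-1/p)},\qquad |T(u+g,u+g,u+z)|\le C(1+J)^{1+1/p+\gamma/p'}.$$

The first exponent is less than $1$ by the lower bound on $\gamma$. The second is less than $p$ by the upper bound. Young's inequality gives (7). Hence $g$ is admissible, and Proposition 3 applies. ∎

**Proof of Theorem 2.** Let $\ell=\{x_2=0\}$, and pick a point $x^i\in\ell$ in each hole. Choose numbers $\alpha_i$ such that

$$a-\sum_i\alpha_i\frac{x-x^i}{|x-x^i|^2}$$

has zero flux through every boundary component. This is possible because the total flux of $a$ vanishes. As above, this datum has an extension $\nabla^\perp\psi_1$ with $\psi_1\in W^{2,p}(\Omega)$. By symmetry, we may replace $\psi_1$ by its odd part in $x_2$. Then

$$g=\nabla^\perp\psi_1+\sum_i\alpha_i\frac{x-x^i}{|x-x^i|^2}\in W^{1,p}(\Omega)$$

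is a solenoidal extension of $a$ with $g^\sharp=g$. On $\Omega\setminus\ell$ it equals $\nabla^\perp\psi$, where

$$\psi=\psi_1-\sum_i\alpha_i\arg(x-x^i),\qquad \arg\in(-\pi,\pi).$$

The function $\psi$ is bounded and odd in $x_2$.

Let $u\in V_p$ with $u^\sharp=u$. Its stream function $\phi$ is odd in $x_2$. Hence $\phi=0$ on $\ell$, all $t_i$ vanish, and $\chi$ is even. So $\psi(1-\chi(\phi))$ is odd and has compact support in $\Omega\setminus\ell$. The field $z$ of Lemma 5 therefore lies in $V_p$ and satisfies $z^\sharp=z$. Formula (14) holds off $\ell$, and the proofs of (12) and (13) are unchanged.

Thus (7) holds within the closed subspace of $\sharp$-invariant fields in $V_p$. Steps 1 and 2 of Proposition 3, applied in this subspace with $h=0$, give an invariant $u$ such that $P(u)$ vanishes on invariant test fields. The symmetry of $S$ and $f$ gives, for every $\varphi\in V_p$,

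$$\langle P(u),\varphi\rangle=\big\langle P(u),\tfrac12(\varphi+\varphi^\sharp)\big\rangle=0 .$$

Recovering the pressure completes the proof. ∎

## 5. Tangential data for all $p>2d/(d+2)$

Assume (B). Fix a locally finite Whitney covering of $\Omega$ by balls $B_i=B(x_i,r_i)$, $i\in\mathbb N$, with $r_i=\delta(x_i)/8$, such that the doubled balls $2B_i$ have bounded overlap. Fix a partition of unity $\zeta_i\in C_c^\infty(B_i)$ with $|\nabla^j\zeta_i|\le C_jr_i^{-j}$.

**Lemma 6.** *There are solenoidal fields $g_i\in C_c^\infty(B_i)$ and numbers $\mu_i\ge0$ such that $g=\sum_ig_i$ belongs to $W^{1,p}\cap L^q$, has trace $a$, and*

$$|g_i|+r_i|\nabla g_i|\le\mu_i,\qquad \sum_i\mu_i^qr_i^d<\infty. \tag{15}$$

*Proof.* Let $g_0\in W^{1,p}\cap L^q$ be a solenoidal extension of $a$. Since $a\cdot\nu=0$, its extension by zero is solenoidal in $\mathbb R^d$. Apply (CM) and subtract $g_\infty$, which has zero trace. We may thus assume that $g_0=\operatorname{curl}A_0$ with $A_0\in W_0^{1,q}$. By Hardy's inequality, $A_0/\delta\in L^q$.

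We smooth $A_0$ by averaging pull-backs, a device going back to de Rham (compare [CW]). A small multiple of the regularized distance [St, Ch. VI] gives $\rho\in C^\infty(\Omega)$ with

$$c\delta\le\rho\le\delta/9,\qquad|\nabla\rho|\le\tfrac12,\qquad|\nabla^j\rho|\le C_j\delta^{1-j}.$$

For $|y|\le1$, the map $\Phi_y(x)=x+\rho(x)y$ is a diffeomorphism of $\Omega$ onto its image in $\Omega$. Let $\Phi_y^*A_0$ denote $A_0\circ\Phi_y$ if $d=2$, and $(\nabla\Phi_y)^{\mathsf T}A_0\circ\Phi_y$ if $d=3$. With an even mollifier $\vartheta$ supported in the unit ball, set

$$A=\int\vartheta(y)\,\Phi_y^*A_0\,dy,\qquad g=\operatorname{curl}A .$$

Pull-back commutes with the exterior derivative, that is,

$$\operatorname{curl}\Phi_y^*A_0=\operatorname{adj}(\nabla\Phi_y)\,g_0\circ\Phi_y .$$

Since $\nabla\Phi_y=\mathrm{Id}+y\otimes\nabla\rho$, it follows that

$$g(x)=\int\vartheta(y)\big[(1+y\cdot\nabla\rho(x))\,\mathrm{Id}-y\otimes\nabla\rho(x)\big]\,g_0(x+\rho(x)y)\,dy. \tag{16}$$

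Substitute $\xi=x+\rho(x)y$. Then $A_0\mapsto A$ and $g_0\mapsto g$ become integral operators with smooth kernels. For $x\in B_i$, these kernels are supported in $\xi\in2B_i$, and their $x$-derivatives of order $j$ are bounded by $C_jr_i^{-d-j}$.

Because $\vartheta$ is even, the operator (16) reproduces constants. Subtracting the mean of $g_0$ over $2B_i$ and using Poincaré's inequality gives

$$r_i^{-1}\|g-g_0\|_{L^p(B_i)}+\|\nabla g\|_{L^p(B_i)}\le C\|\nabla g_0\|_{L^p(2B_i)}.$$

Summing the $p$-th powers shows that $g\in W^{1,p}$ and $(g-g_0)/\delta\in L^p$. So $g$ has trace $a$.

The kernel bounds also give, on $B_i$ and for $j=0,1,2$,

$$|\nabla^jA|\le Cr_i^{1-j}\,r_i^{-d/q}\|A_0/\delta\|_{L^q(2B_i)}.$$

Hence the fields $g_i=\operatorname{curl}(\zeta_iA)$, whose sum is $g$, satisfy (15) with $\mu_i=Cr_i^{-d/q}\|A_0/\delta\|_{L^q(2B_i)}$. Finally, (15) and bounded overlap give $g\in L^q$. ∎

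**Proof of Theorem 1 in case (B).** We show that the field $g$ of Lemma 6 is admissible. Put

$$M=1+\sum_i\mu_i1_{B_i}\in L^q\subset L^m .$$

Then $\sum_i|g_i|\le M$ and $\sum_i|\nabla g_i|\le CM/\delta$. The local Reynolds numbers

$$\mathrm{Re}_i:=\mu_i^{3-p}r_i^{p-1}=\big(\mu_ir_i^{d/q}\big)^{3-p}\,r_i^{\,p-1-(3-p)d/q}$$

tend to zero as $i\to\infty$. Indeed, the first factor on the right tends to zero by (15), and the second is bounded by (4).

Let $u\in X$ and put

$$e_i=\int_{B_i}\big(|\nabla u|^p+r_i^{-p}|u|^p\big).$$

Hardy's inequality and Sobolev's inequality on $B_i$ (note that $p^*>2$) give

$$\sum_ie_i\le CJ^p,\qquad\int_{B_i}|u|^2\le Cr_i^{d+2}\big(e_i/r_i^d\big)^{2/p}. \tag{17}$$

Let $\Lambda\ge1$ and $N\in\mathbb N$, to be chosen independently of $u$. Define

$$\mathcal I=\{i:i\le N\}\cup\{i:e_i>\Lambda^p\mu_i^pr_i^{d-p}\},\qquad z=\sum_{i\in\mathcal I}g_i,\qquad G=g-z=\sum_{i\notin\mathcal I}g_i .$$

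By bounded overlap, (15) and (17),

$$\|\nabla z\|_p^p\le C\sum_{i\in\mathcal I}\mu_i^pr_i^{d-p}\le C_N+C\Lambda^{-p}J^p. \tag{18}$$

Here and below, $C$ is independent of $u$, $\Lambda$ and $N$. The finiteness of the sum in (18) also shows that the series for $z$ converges in $V_p$. Moreover $|z|\le M$, so $z\in X$.

Put $v=u+g$ and $w=u+z$, so that $v=w+G$. By (5), $T(v,w,w)=0$. Therefore

$$T(v,v,w)=T(g,G,w)+T(u,G,w),\qquad|T(g,G,w)|\le\|M\|_m^2\|\nabla w\|_p .$$

Since $M|u||\nabla w|\in L^1$, we may expand $T(u,G,w)$ as a sum over $i\notin\mathcal I$ and apply (6) to each term. Using $|w|\le|u|+M$, we find

$$|T(u,G,w)|\le\sum_{i\notin\mathcal I}\frac{\mu_i}{r_i}\int_{B_i}|u|^2+C\int_\Omega M^2\frac{|u|}\delta .$$

By Hardy's inequality, the last term is at most $C\|M\|_m^2J$.

For $i\notin\mathcal I$ we have $(e_i/r_i^d)^{1/p}\le\Lambda\mu_i/r_i$. So (17) gives

$$\frac{\mu_i}{r_i}\int_{B_i}|u|^2\le C\mu_ir_i\big(e_i/r_i^d\big)^{(2-p)/p}e_i\le C\Lambda^{2-p}\,\mathrm{Re}_i\,e_i .$$

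Summing over $i\notin\mathcal I$, we arrive at

$$|T(v,v,w)|\le C\Lambda^{2-p}\Big(\sup_{i>N}\mathrm{Re}_i\Big)J^p+C\big(J+\|\nabla z\|_p\big). \tag{19}$$

Given $\varepsilon>0$, first choose $\Lambda$ so large that (18) gives $\|\nabla z\|_p\le\varepsilon J+C_N^{1/p}$. Then choose $N$ so large that the coefficient of $J^p$ in (19) is at most $\varepsilon/2$. The remaining terms in (19) grow at most linearly in $J$. Since $p>1$, they are bounded by $\frac\varepsilon2J^p+C_\varepsilon$.

This proves (7), with $|z|\le M$. Hence $g$ is admissible, and Proposition 3 completes the proof. ∎
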